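# The k-opt Algorithm Is Exponential in the Euclidean Plane under Every Pivot Rule for All k ≥ 2.5

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-opt algorithm shortens a traveling salesman tour by repeatedly exchanging at most $k$ edges. On general and on metric instances it can need exponentially many iterations, however the exchanges are chosen. We show that for every $k\ge3$, and for $2.5$-opt, this already happens for points in the Euclidean plane. For $N$ points the lower bound is $2^{\Omega(N/k)}$, uniformly in $k$. The coordinates are integers with $O(N)$ bits, and the dimension cannot be lowered. The case $k=2$ remains open in the plane.

## 1 Introduction

Local search heuristics for the traveling salesman problem (TSP) are most often run on points in the plane, where they stop after few iterations in experiments [7]. The best known of them is $k$-opt, which replaces at most $k$ tour edges as long as this shortens the tour. A *pivot rule* selects one of the available improvements. The algorithm has the *all-exp property* if there are infinitely many instances with an initial tour from which every pivot rule needs exponentially many iterations.

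Krentel [9] obtained the all-exp property for very large $k$. Heimann, Hoang, and Hougardy proved it for $k\ge5$ [4], then for $k\in\{2.5,3,4\}$ [5], and recently for $k=2$ [6]. Their instances are weighted graphs, which become metric when a large constant is added to all weights. This does not give point sets in the plane.

For the plane, Englert, Röglin, and Vöcking [3] answered a question of Chandra, Karloff, and Tovey [2] by constructing instances on which *some* execution of 2-opt is exponentially long. This leaves room for a pivot rule that exploits planar geometry and is always fast. To our knowledge, such a rule had not been excluded for any $k$.

### 1.1 Our contribution

We exclude it for all neighborhoods covered by [5].

**Theorem 1 (Main Theorem).** *There is an absolute constant $C$ such that the following holds for every $k\in\{2.5,3,4,5,\dots\}$ and every $n\ge1$. There are a set of at most $Ckn$ points in $\mathbb Z^2$, with coordinates of at most $C(n+k)$ bits, and a tour from which every execution of the $k$-opt algorithm with Euclidean distances has at least $2^n$ iterations. This remains true if the distances are rounded to integers.*

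**Corollary 2.** *The $2.5$-opt algorithm, and the $k$-opt algorithm for every constant $k\ge3$, have the all-exp property for the Euclidean TSP in the plane.*

Dimension two is best possible. On a line, take a point at which the tour changes direction, other than the two extreme points, and move it into an edge that spans it. This $2.5$-opt step shortens the tour, and it also does so when coordinates are replaced by ranks. Hence at most $N^2$ such steps lead to an optimal tour on $N$ points.

### 1.2 Related work

Our proof is self-contained, but it uses several known ideas. Layers that trigger the next layer repeatedly and wait for its answer appear in the Max-Cut constructions of Monien and Tscheuschner [11] and of Michel and Scott [10], and in [6]. Paths with decreasing weights, and a vertex that moves between two tour edges, are used in [5]. Our ladders enlarge a swap in the same way as the XOR gadgets in [4, 5]. The lower bound on tour lengths given by disjoint disks is the control zone bound of Jünger and Pulleyblank [8].

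### 1.3 Outline of the paper

Section 2 fixes the terminology and Section 3 gives an overview. Section 4 constructs the instances, and Section 5 proves Theorem 1. Section 6 discusses what remains open.

## 2 Preliminaries

We write $[P]$ for the indicator of a statement $P$. Constants hidden in $O(\cdot)$ depend on neither $n$ nor $k$.

### 2.1 Euclidean TSP/k-opt

A *tour* is a Hamiltonian cycle on a finite set of points. For an integer $k$, a *$k$-swap* turns a tour into another tour by replacing at most $k$ edges. A *$2.5$-swap* [1] replaces two edges, or three edges of which two share an endpoint. A swap is *improving* if it strictly shortens the tour. An *execution* of $k$-opt is a maximal sequence of improving $k$-swaps.

### 2.2 Token networks

A *network* consists of *tokens* and *wires*. Each token has its own set of *stations* and occupies exactly one of them. A wire leads from a *source* station to a *target* station and has a sign $\pm1$. At most one wire enters each station, and at most one leaves it.

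A wire has *cells* $y_1,\dots,y_h\in\{\pm1\}$ and *couplings* $J_0>J_1>\dots>J_h>0$. We call $J_0$ its *load* and $J_h$ its *drive*. Put $y_0=1$ if the source is occupied and $y_0=-1$ otherwise. Let $y_{h+1}$ be the corresponding value for the target, multiplied by the sign of the wire. The *energy* of a state is the sum, over all wires, of
$$\sum_{j=0}^hJ_j\,[y_j\ne y_{j+1}].$$
A *move* flips one cell or takes one token to another of its stations. It is *improving* if it lowers the energy.

For a station $\sigma$, let $\delta(\sigma)$ be the drive of the entering wire, and let $\mathrm{in}(\sigma)$ be the last cell of that wire times its sign. We say that $\sigma$ is *attractive* if $\mathrm{in}(\sigma)=1$ and *repulsive* otherwise. Let $\ell(\sigma)$ be the load and $\mathrm{out}(\sigma)$ the first cell of the leaving wire. The *price* of $\sigma$ is
$$-\delta(\sigma)\,\mathrm{in}(\sigma)-\ell(\sigma)\,\mathrm{out}(\sigma),$$
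where terms of missing wires are omitted. The definitions give the following.

**Observation 3.** *Flipping $y_j$ lowers the energy if $y_j\neq y_{j-1}$ and raises it otherwise. Moving a token changes the energy by the price of the new station minus the price of the old one.*

A wire is *settled* if $y_0=y_1=\dots=y_h$. If $y_0$ then changes once, the improving flips in the wire are those of $y_1,\dots,y_h$, in this order. When $y_h$ flips, we say that the wire *delivers*.

## 3 Overall construction idea

We first build a network in which every maximal improving sequence is exponentially long. Its main element is a token with three stations that can pass between two of them only through the third. To enter the third station, and again to leave it, the token needs an answer from the next layer. This doubles the activity from layer to layer, and the network can be drawn along a closed curve without crossings.

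Next, we follow this drawing with a packing of disks. The shortest tours through the centers are exactly the Hamiltonian cycles of the contact graph. They all have the same length, and every other tour is longer by a definite amount.

Finally, we replace some centers by two nearby points, called a *twin*. The better order of visiting a twin depends on the directions of the two adjacent tour edges. To first order, these preferences reproduce the energy of the network.

## 4 Construction

### 4.1 The network

Each layer $i\in\{1,\dots,n\}$ has six tokens, and we omit the layer index. The tokens $F,U,V,A$ have two stations each, named $f_0,f_1$, and so on. The tokens $T$ and $S$ have the stations $t_0,t_*,t_1$ and $s_0,s_*,s_1$. Layer $0$ has one token $O$ with stations $o_0,o_1$. Layer $n+1$ has two immobile tokens $S$ and $T$, whose only stations are $s_*$ and $t_*$.

**Wires.** Let $W_0=o_0$, and for $1\le i\le n$ define the following word in the stations of layer $i$:
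$$W_i=\ f_1\to t_0\to u_1\ \big|\ a_1\leftarrow s_0\leftarrow u_0\ \big|\ s_*\to W_{i-1}\to t_*\ \big|\ v_1\leftarrow t_1\leftarrow f_0\ \big|\ v_0\to s_1\to a_0 .$$
In $W_1$, we replace the bar after $t_*$ by $|\,o_1\,|$. The network is given by the cyclic word $s_*\to W_n\to t_*\,|$, in which every arrow is a wire and bars only separate stations.

The wires of layer $i$ are its *input wire* $s_*\to W_i$, its *output wire* $W_i\to t_*$, and the wires between its own stations. Corresponding wires of the layers $1,\dots,n$ have the same *type*. The two wires of layer $0$ have types of their own.

**Signs.** The tokens $F,T,U$ are *inner*, and $S,V,A,O$ are *outer*. A wire has sign $+1$ if it joins an inner and an outer token, and $-1$ otherwise.

Number the stations of layer $i$ from $1$ to $14$ as they occur in $W_i$. The inner tokens get $\{1,11\}$, $\{2,8,10\}$, $\{3,6\}$, and the outer tokens get $\{4,14\}$, $\{5,7,13\}$, $\{9,12\}$. All lower layers lie between $7$ and $8$, except that for $i=1$ the station $o_1$ lies between $8$ and $9$. Hence no two inner tokens interleave in the cyclic word, and neither do two outer tokens.

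**Loads.** Suppose that for each type a ratio drive/load in $(0,1)$ is prescribed, and let $\kappa$ be the smallest of these ratios. Give the input wire of layer $n$ load $1$. For $i=n,\dots,1$, put $D=\delta(f_1)$ and $\mu=\kappa^3D/8$, and set
$$\ell(f_0)=\ell(f_1)=D/3,\qquad \ell(s_0)=\ell(s_1)=\mu,\qquad \ell(s_*)=\mu/2,\qquad \ell(a_0)=\max\{\delta(a_0),\delta(a_1)\}.$$
Choose $\ell(u_0)$ and $\ell(v_0)$ such that $\delta(s_0)=\delta(s_1)=2\mu$. In layer $0$, set $\ell(o_0)=\delta(o_0)/2$. Now $\eta=\delta(t_*)$ is determined in each layer, and we set
$$\ell(t_d)=\delta(t_d)+\eta/2\qquad(d=0,1).$$

**Observation 4.**

1. *In each layer $1,\dots,n$ we have $\eta<\delta(t_d)$ for $d=0,1$.*
2. *Each of $F,U,V,O$ has exactly one entering wire, whose drive exceeds the total load of the leaving wires.*
3. *If one wire enters a station and another leaves it, the load of the second is at most twice the load of the first.*

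*Proof.* The output wire of a layer has a smaller drive than its input wire. So $\eta<\ell(s_*)<\kappa D/3\le\delta(t_d)$. The drives at $U$ and $V$ are at least $\kappa^2D/3$, while their loads are at most $2\mu/\kappa=\kappa^2D/4$. The rest follows from the definitions, using $\ell(a_0)<\mu$. ∎

### 4.2 Gadgets

A *packing* of the network is a family of disks with disjoint interiors and exactly the following contacts.

- Each token is a disk.
- Each station consists of two *ports*, which touch each other and the token. Each of the two symbols next to the station in the cyclic word uses one port.
- Each bar is a path of touching disks between its two ports, with at least one disk in between.
- Each wire is a sequence of *joints* $c_0,\dots,c_m$, where $c_0$ is its port at the source and $c_m$ is its port at the target. Between $c_{j-1}$ and $c_j$ lies a *ladder*, that is, a $2\times q_j$ grid of disks with an odd number $q_j$ of rungs. Both disks of the first rung touch $c_{j-1}$, and both disks of the last rung touch $c_j$.

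We also require that, as we pass through the stations in cyclic order, the inner tokens lie on one side and the outer tokens on the other.

Along a wire, we call the side of its source token *left*. Every joint has a left and a right *back neighbor*, and a left and a right *forward neighbor*. The back neighbors of $c_0$ are the source token (left) and the other port of the source station (right). The forward neighbors of $c_m$ are the target token and the other port of the target station. The target token is the right one exactly if the wire has sign $+1$.

Let $\mathbf p_L,\mathbf p_R$ and $\mathbf n_L,\mathbf n_R$ be the unit vectors from the center of a joint towards its back and forward neighbors. Their cyclic order is $\mathbf p_L,\mathbf n_L,\mathbf n_R,\mathbf p_R$. So the line through the midpoints $\bar{\mathbf p}$ and $\bar{\mathbf n}$ of the two pairs separates the left vectors from the right ones. For a normal vector $\xi$ of this line that points to the left, the *back bond* $\langle\xi,\mathbf p_L-\mathbf p_R\rangle$ and the *forward bond* $\langle\xi,\mathbf n_L-\mathbf n_R\rangle$ are both positive.

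We write $R_j$ for the back bond of $c_j$ divided by its forward bond. This ratio is fixed by the packing, whereas the length of $\xi$ is free.

**Lemma 5.** *Let $|\xi|=1$, and suppose that each of $\mathbf p_L,\mathbf p_R$ has distance at least $\gamma$ from each of $\mathbf n_L,\mathbf n_R$. Then the back bond lies between $\frac{\gamma^2}4|\mathbf p_L-\mathbf p_R|$ and $|\mathbf p_L-\mathbf p_R|$. The analogous bounds hold for the forward bond.*

*Proof.* Let $L$ be the line through $\mathbf p_L$ and $\mathbf p_R$. The back bond equals $|\mathbf p_L-\mathbf p_R|\cdot\operatorname{dist}(\bar{\mathbf n},L)/|\bar{\mathbf n}-\bar{\mathbf p}|$. A point $\mathbf n$ on the unit circle has distance $|\mathbf n-\mathbf p_L||\mathbf n-\mathbf p_R|/2$ from $L$. The claim follows because $\mathbf n_L$ and $\mathbf n_R$ lie on the same side of $L$ and $|\bar{\mathbf n}-\bar{\mathbf p}|\le2$. ∎

### 4.3 The packing

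If $k\ge4$, the wires that leave a station $f_0$ or $s_*$ are *special*. All other wires, and all wires for $k\le3$, are *ordinary*.

**Lemma 6.** *Fix a constant $M\ge2$. One can fix a number $m\ge5$ for each type such that, for every $n$ and all odd rung numbers $q_j\le k$ depending only on the type and on $j$, there is a packing with the following properties.*

1. *It has $O(kn)$ disks and diameter $O(1)$. All radii, and all gaps between disks that do not touch, are at least $2^{-O(n+k)}$.*
2. *In an ordinary wire, $R_0\ge M$ and $R_j\ge MR_0$ for $j\ge1$. In a special wire, $R_0\le1/M$ and $R_j\ge M$ for $j\ge1$.*
3. *The ratios $R_j$ agree for wires of the same type, and for $|\xi|=1$ all bonds are $\Theta(1)$.*

*Proof.* **Layout.** Since tokens on the same side do not interleave, there is a simple closed curve with disjoint token disks that touch it at their stations, in the right order and from the right sides. (Draw the tokens as topological disks and apply a homeomorphism to make them round.)

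The layers $0,\dots,i$ form a contiguous part of the word. So we may draw them inside a disk $\Delta_i$ that meets the curve in a single arc, from its leftmost to its rightmost point. We take $\Delta_{i-1}$ concentric with $\Delta_i$ and of half its radius, and use similar drawings in all annuli. Every choice below is made once and copied to all layers by scaling. Only the parts next to the layers $0$ and $n+1$ need their own choices, which up to scaling are also independent of $n$.

**Ports.** Each station will have a *large* and a *small* port. Every wire ends at a large port. Special wires start at a large port and ordinary wires at a small port. This is consistent, because no wire enters $f_0$ or $s_*$.

At each station, place the large port as a sufficiently small disk that touches the token at the station. Reroute the curve locally so that the appropriate branch ends on this disk, and the other branch runs into the adjacent cusp between this disk and the token. The small port will be placed in that cusp, touching both disks, and it may have any sufficiently small radius. Thicken the arcs between consecutive stations to pairwise disjoint open corridors, which include the tips of these cusps.

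**Chains.** Suppose that the two ports of a bar or wire have been placed. Join them by a simple polygonal arc in the corridor whose first and last segments are radial. Put a small disk at each corner. Fill the rest of each segment with a row of at least two much smaller touching disks. This gives a path $c_0,\dots,c_m$ of touching disks with $m\ge5$ and no further contacts. For a bar we are done.

For a wire, we open a gap $g_j=g^{j^2}$ between $c_{j-1}$ and $c_j$, where $g>0$ is small. Changing the radii of $c_1,\dots,c_{m-2}$ in turn creates the first $m-2$ gaps. The centers of $c_{m-2},c_{m-1},c_m$ are collinear, so shifting and resizing $c_{m-1}$ creates the last two. All these changes tend to $0$ with $g$.

**Ladders.** Let $c_{j-1}$ and $c_j$ have radii $r$ and $r'$. Rung $l$ of their ladder consists of two disks of radius $\rho_l=\rho\,2^{-\min\{l-1,\,q_j-l\}}$. They touch the line through the two centers at a common point, from opposite sides.

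Two disks of radii $\rho_l,\rho_{l'}$ on the same side of this line touch if their contact points have distance $2\sqrt{\rho_l\rho_{l'}}$, and they are disjoint if the distance is larger. We let consecutive rungs touch. For other pairs of rungs, the distance is then at least $\sqrt2(\rho_l+\rho_{l'})>2\sqrt{\rho_l\rho_{l'}}$.

The first and last contact points have distance $\lambda\rho$, where $0\le\lambda<6$. The ladder fits between the joints if
$$\sqrt{r^2+2r\rho}+\sqrt{r'^2+2r'\rho}+\lambda\rho=r+r'+g_j .$$
For small $g$ this equation has a solution $\rho\in[g_j/8,\,g_j]$, whatever $q_j$ is. The other rungs miss the joints, and the ladder is too small to meet any further disk.

**Ratios.** The two unit vectors from a joint towards ladder $j$ have distance $\Theta(g_j)$ as $g\to0$. By Lemma 5, $R_j=\Theta(g^{-2j-1})$ for $1\le j<m$, and $R_0=\Theta(g^{-1})$ in an ordinary wire. These estimates are uniform in the rung numbers. Fix $g$ so that property 2 holds at these joints.

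The remaining joints are large ports. Shrink the small port of the same station. Seen from the large port, its direction tends to that of the token. By Lemma 5, this makes $R_m$ arbitrarily large, and it makes $R_0$ arbitrarily small in a special wire.

Thus a small port is placed after the wire at the corresponding large port has been built, and a wire is built after its own two ports have been placed. This is not circular, since the wires form directed paths, each consisting of at most three wires of distinct types. The bars are built last. Properties 1 and 3 follow from self-similarity, Lemma 5, and $\rho_l\ge\rho2^{-k}$. ∎

### 4.4 Construction of the TSP instance

Consider the loads of Section 4.1 when all ratios drive/load equal $1/2$. Then the loads of two wires that share a token differ by at most an absolute factor $\Lambda\ge1$. We apply Lemma 6 with $M=22\Lambda$.

**Points.** Every disk that is not a joint contributes its center. A joint with center $c$ contributes the twin $c\pm\varepsilon\xi$. The number $\varepsilon>0$ is chosen in Section 5.4. It remains to choose the rung numbers and the lengths of the vectors $\xi$.

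As we will see in Section 5.2, each twin and each ladder can be traversed in two ways. So a wire has a sequence of *bits*
$$z_0,\ x_1,\ z_1,\ \dots,\ x_m,\ z_m,$$
where $z_j$ belongs to the twin at $c_j$ and $x_j$ to ladder $j$. Let $x_0$ and $x_{m+1}$ stand for the source and the target. The back bond of $c_j$ joins $x_j$ to $z_j$, and its forward bond joins $z_j$ to $x_{j+1}$.

**The case $k=2.5$.** Every ladder has one rung, every bit is a cell, and the bonds are the couplings. We let the back bond of $c_{j+1}$ be half the forward bond of $c_j$. Since all $R_j>1$, the couplings decrease strictly.

**The case $k\ge3$.** Here we must prevent one swap from combining an improving change with an unrelated harmful one. We therefore group the bits so that each move uses at least $k-1$ edges.

Let $k_o$ and $k_e$ be the odd and the even element of $\{k-1,k\}$. For $j\ge2$, put $q_j=k_o-2$ and let $\{x_j,z_j\}$ be a cell. The first three bits are treated as follows.

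| Case | $q_1$ | The bits $z_0,x_1,z_1$ |
|---|---|---|
| $k=3$ | $1$ | $\{z_0\}$ and $\{x_1,z_1\}$ are cells |
| $k\in\{4,5\}$, ordinary wire | $k_o-2$ | $z_0$ is attached to the source token, $\{x_1,z_1\}$ is a cell |
| $k\ge6$, ordinary wire | $k_e-5$ | all three are attached to the source token |
| $k\ge4$, special wire | $k_e-3$ | $\{z_0,x_1,z_1\}$ is a cell |

A *unit* is a cell, or a token together with its attached bits. Bonds within a unit are *rigid*. The other bonds are the couplings $J_0,J_1,\dots$ of the wire.

For $k\ge4$, we let the couplings decrease in equal steps from $J_0$ to $J_0/2$. For $k=3$, both $J_0$ and $J_1$ are bonds of $c_0$, so $J_1=J_0/R_0$, and we continue in equal steps down to $J_1/2$. These choices are possible because no other joint carries two couplings. The only joint without a coupling is $c_0$ in the third case, and we give it the forward bond $MJ_0$. By Lemma 6(2),
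$$\text{every rigid bond in a wire of load }J_0\text{ is at least }MJ_0/2=11\Lambda J_0. \tag{1}$$

For every $k$, the ratio drive/load is now fixed for each type, and we take the loads from Section 4.1. Up to constant factors they form a geometric sequence over the layers. Hence all loads, and all lengths $|\xi|$, lie between $2^{-O(n)}$ and $O(1)$.

## 5 Correctness of the construction

### 5.1 Improving sequences in the network

For $0\le i\le n$, define the *request* to layer $i$ and its *answer* by
$$\mathrm{req}_i=[s_*\text{ of layer }i+1\text{ is occupied}],\qquad \mathrm{ans}_i=[t_*\text{ of layer }i+1\text{ is repulsive}].$$
Layer $i$ is *idle at* $d\in\{0,1\}$ if $\mathrm{req}_i=d$, its wires are settled, and its tokens occupy their stations with index $d$. In the *initial state*, all tokens and cells of the layers $0,\dots,n$ are set as if these layers were idle at $0$. Since $\mathrm{req}_n=1$, we regard $\mathrm{req}_n$ as having just changed.

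By Observation 4(2), each of $F,U,V,O$ strictly prefers the station with the entering wire if that station is attractive, and its other station otherwise. Write $\bar d=1-d$. With the signs from Section 4.1, signals are transmitted as follows once the wires have delivered.

- If $\mathrm{req}_i=d$, then $F$ prefers $f_d$. In layer $0$, the token $O$ prefers $o_d$.
- If $F$ is at $f_d$, then $t_d$ is attractive and $t_{\bar d}$ is repulsive.
- The station $s_d$ is attractive exactly if $t_d$ is occupied. This is relayed by $U$ for $d=0$ and by $V$ for $d=1$.
- The station $a_{\bar d}$ is attractive exactly if $s_d$ is vacant.
- If $A$ is at $a_d$, or $O$ is at $o_d$, then $\mathrm{ans}_i=d$.

We show that the following rules are always obeyed.

- $(\mathrm R_i)$: $\mathrm{req}_i$ changes only in states with $\mathrm{ans}_i=\mathrm{req}_i$.
- $(\mathrm A_i)$: $\mathrm{ans}_i$ changes only in states with $\mathrm{ans}_i\ne\mathrm{req}_i$.

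A *round* of layer $i$ lasts from a change of $\mathrm{req}_i$ to the next change of $\mathrm{ans}_i$. For $i=0$, all conditions on layer $i-1$ are omitted in the next lemma.

**Lemma 7.** *Consider an improving sequence from the initial state. As long as $(\mathrm R_i)$ and $(\mathrm A_{i-1})$ have been obeyed, the following holds.*

1. *The moves of layer $i$ obey $(\mathrm A_i)$ and $(\mathrm R_{i-1})$. Between rounds, the layer is idle and has no improving move. In each completed round, $\mathrm{req}_{i-1}$ changes exactly twice.*
2. *During a round, layer $i$ has an improving move whenever $\mathrm{ans}_{i-1}=\mathrm{req}_{i-1}$.*
3. *No move of layer $i$ leaves the energy unchanged. No move between $t_0$ and $t_1$, or between $s_0$ and $s_1$, is improving.*

*Proof.* In a round of layer $0$, the input wire delivers, $O$ moves, and the output wire delivers. So let $i\ge1$.

The price of $t_*$ is $-\eta$ if $\mathrm{ans}_{i-1}=0$ and $\eta$ otherwise. The price of $s_*$ is $\pm\mu/2$. By Observation 4(1), the other prices of $T$ and $S$ are as follows.

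| $(\mathrm{in},\mathrm{out})$ | $(+,+)$ | $(-,+)$ | $(+,-)$ | $(-,-)$ |
|---|---|---|---|---|
| $t_0,t_1$ | $<-\eta$ | $-\eta/2$ | $\eta/2$ | $>\eta$ |
| $s_0,s_1$ | $-3\mu$ | $\mu$ | $-\mu$ | $3\mu$ |

Moreover, $|\delta(a_0)-\delta(a_1)|<\ell(a_0)<\delta(a_0)+\delta(a_1)$. So if the output wire is settled, $A$ moves exactly when both entering wires favor its other station. It then stays there as long as they do.

In particular, an idle layer has no improving move, whatever $\mathrm{ans}_{i-1}$ is. Suppose that the layer is idle at $d$ and $\mathrm{req}_i$ changes. By $(\mathrm R_i)$, it then stays constant during the round, which proceeds as follows.

*Step 1.* The input wire delivers and $F$ moves. Its two wires will make $t_d$ repulsive and $t_{\bar d}$ attractive, in either order.

*Step 2.* While $T$ is at $t_d$, this station has price at most $-\eta/2$, and $t_{\bar d}$ has price at least $\eta/2$. So $T$ can only move to $t_*$. This move is improving exactly when $t_d$ is repulsive and $\mathrm{ans}_{i-1}=0$.

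*Step 3.* By $(\mathrm A_{i-1})$, we now have $\mathrm{ans}_{i-1}=0$ until $S$ moves. Meanwhile $t_*$ is the cheapest station of $T$. The wire leaving $t_d$ delivers, its relay token moves, and $s_d$ becomes repulsive. Only then can $S$ move. As $s_d$ has price $\mu$ and $s_{\bar d}$ has price $3\mu$, it moves to $s_*$. This changes $\mathrm{req}_{i-1}$ to $1$, in accordance with $(\mathrm R_{i-1})$.

*Step 4.* From now on $t_d$ has price greater than $\eta$, and $s_d$ has price at least $\mu$. So $T$ can only move to $t_{\bar d}$. This move is improving exactly when $t_{\bar d}$ is attractive and $\mathrm{ans}_{i-1}=1$.

*Step 5.* By $(\mathrm A_{i-1})$, we have $\mathrm{ans}_{i-1}=1$ until $S$ moves again, so $T$ stays. The wire leaving $t_{\bar d}$ delivers. From then on $t_{\bar d}$ has price below $-\eta$, and $T$ stays for either value of $\mathrm{ans}_{i-1}$. The second relay token moves and $s_{\bar d}$ becomes attractive. Only then can $S$ leave $s_*$. It moves to $s_{\bar d}$ and stays there. This changes $\mathrm{req}_{i-1}$ to $0$, in accordance with $(\mathrm R_{i-1})$.

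*Step 6.* After the wires leaving $s_d$ and $s_{\bar d}$ have both delivered, $A$ moves. Finally the output wire delivers, and $\mathrm{ans}_i$ becomes $\bar d$.

The source of each of the ten wires of the layer has changed exactly once, and each wire had to deliver for some step to finish. Hence the layer is now idle at $\bar d$. It can lack an improving move only in Step 2 with $\mathrm{ans}_{i-1}=1$, or in Step 4 with $\mathrm{ans}_{i-1}=0$. In both cases $\mathrm{ans}_{i-1}\ne\mathrm{req}_{i-1}$. All price comparisons above are strict, so statement 3 holds as well. ∎

**Lemma 8.** *Every maximal improving sequence from the initial state has at least $2^n$ moves. In each of its states, every move changes the energy by at least $2^{-O(n)}$ in absolute value.*

*Proof.* Rule $(\mathrm R_n)$ holds because $\mathrm{req}_n$ is constant. A first violation of any other rule would be a move of some layer that contradicts Lemma 7(1). So Lemma 7 applies throughout.

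In the final state, Lemma 7(2) and induction on $i$ show that all layers are idle. Layer $n$ has completed one round, so layer $i$ has completed $2^{n-i}$ rounds. In particular, $O$ has moved $2^n$ times.

By Lemma 7(3), no energy change is zero. Divided by the load of the input wire of its layer, an energy change takes one of finitely many values that do not depend on $n$. The same finite set works for all $k$. This gives the lower bound. ∎

### 5.2 Standard tours

A tour is *standard* if it visits the two points of each twin consecutively and induces a Hamiltonian cycle of the contact graph of the packing. For a standard tour and a wire, we give the bits values in $\{\pm1\}$:

- $x_j=1$ if the tour joins $c_j$ to its left back neighbor, for $0\le j\le m$;
- $x_{m+1}=1$ if the tour joins $c_m$ to its right forward neighbor;
- $z_j=1$ if the back edge at $c_j$ ends in the point $c+\varepsilon\xi$.

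**Lemma 9.** *Standard tours correspond bijectively to the choices of a station for each token and a value for each bit. The tour joins $c_j$ to its right forward neighbor exactly if $x_{j+1}=1$. Moreover, $x_0$ and $x_{m+1}$ equal the boundary values $y_0$ and $y_{h+1}$ from Section 2.2.*

*Proof.* Consider a Hamiltonian cycle of the contact graph. It contains every bar.

In a ladder with $q$ rungs, the edges other than rungs form $q+1$ consecutive pairs, and the numbers of edges used from these pairs all have the same parity. If they were even, the cycle would close within the ladder and its two joints. So exactly one edge of each pair is used, and therefore every rung is used. The cycle thus follows one of two zigzag paths. Since $q$ is odd, it enters and leaves the ladder on different sides.

Each port now has exactly one cycle edge left. So at each station, the cycle either joins the two ports directly or joins both to the token. The latter happens at exactly one station of each token, which we call occupied.

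Conversely, all these choices, together with an order for each twin, give a single cycle that follows the cyclic word. The last claim follows from the description of the neighbors of $c_0$ and $c_m$ in Section 4.2. ∎

A bond is *violated* if the two values that it joins differ. Let $E(\tau)$ be the sum of the bonds violated by a standard tour $\tau$, and let $\Sigma$ be twice the sum of all radii.

**Lemma 10.** *There is a number $K=O(n)$ such that every standard tour $\tau$ has length*
$$\Sigma+\varepsilon\,(K+E(\tau))\pm\varepsilon^22^{O(n+k)}.$$
*Every other tour has length at least $\Sigma+2^{-O(n+k)}-O(\varepsilon n)$.*

*Proof.* Move the points of each twin to the center of their joint. This changes the length of any tour by $O(\varepsilon n)$. Now an edge between two different disks has length equal to the sum of their radii plus the gap between them. Every disk has at least two such edges, so a standard tour has length $\Sigma$. Any other tour has four such edges at some joint or crosses a positive gap. Lemma 6(1) gives the second claim.

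Now let $\tau$ be standard. Suppose that its back and forward edges at $c_j$ have the directions $\mathbf p$ and $\mathbf n$, and that the bonds of $c_j$ are $\beta$ (back) and $\varphi$ (forward). Separating the twin adds $2\varepsilon|\xi|$ for its own edge. To first order, it changes the two adjacent edges by $\varepsilon z_j\langle\xi,\mathbf n-\mathbf p\rangle$. Since $\xi\perp\bar{\mathbf n}-\bar{\mathbf p}$, Lemma 9 gives
$$z_j\langle\xi,\mathbf n-\mathbf p\rangle=-\tfrac\beta2x_jz_j-\tfrac\varphi2z_jx_{j+1}=\beta\,[x_j\ne z_j]+\varphi\,[z_j\ne x_{j+1}]-\tfrac{\beta+\varphi}2 .$$
First-order terms add up, also on an edge between two twins. The remainder for each edge is $O(\varepsilon^2)$ divided by the smallest radius. Summing over all joints proves the first claim. ∎

### 5.3 Correspondence between moves and swaps

A standard tour is *coherent* if it violates no rigid bond. For $k=2.5$, every standard tour is coherent. By Lemma 9, the coherent tours are in bijection with the states of the network, and $E$ is their energy.

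Each elementary change of a standard tour removes a specific set of edges:

- Flipping a twin removes the two edges that leave it.
- Flipping a ladder with $q$ rungs removes its $q+1$ tour edges other than rungs.
- Moving a token removes its two edges and the edge between the ports of its new station.

Several simultaneous changes remove exactly the union of these sets.

**Lemma 11.** *Let $k=2.5$. Two standard tours differ by a $2.5$-swap if and only if their states differ by one move.*

*Proof.* A bit flip removes two edges. A token move removes three edges, of which two share the token. A token move together with any other change removes at least four edges, and so do three or more bit flips. Two bit flips remove only three edges if the two bits are adjacent on the tour. These three edges are separated by the edges within the twins or rungs, so no two of them share an endpoint. ∎

**Lemma 12.** *Let $k\ge3$ and let $\tau$ be coherent.*

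1. *Every move of the network removes at least $k-1$ edges of $\tau$. It removes at most $k$ edges, unless it is a move between $t_0$ and $t_1$ or between $s_0$ and $s_1$.*
2. *Let $\tau'\ne\tau$ be a standard tour obtained by a $k$-swap. Then $\tau'$ is coherent and differs from $\tau$ by one move, or $E(\tau')\ge E(\tau)+2^{-O(n)}$.*

*Proof.* Flipping a cell $\{x_j,z_j\}$ removes $q_j+2=k_o$ edges. Flipping a cell $\{z_0,x_1,z_1\}$ removes $q_1+3=k_e$ edges. For $k=3$, flipping $\{z_0\}$ removes two edges and moving a token removes three.

For $k\ge4$, bits are attached exactly at the stations $f_1,t_0,t_1,u_0,v_0,s_0,s_1,a_0,o_0$. The two exceptional moves involve two of these stations, and every other token move involves exactly one. In the latter case, the move removes $4=k_e$ edges if $k\in\{4,5\}$, and $q_1+5=k_e$ edges if $k\ge6$. The exceptional moves remove more. This proves statement 1.

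For statement 2, call a unit *broken* if $\tau'$ violates one of its rigid bonds. A unit that has changed and is not broken has made a move of the network. The *force* of a unit is the sum of its couplings, of which there are at most five. Only couplings at changed units can lower $E$.

Let $Y$ be a broken unit whose violated rigid bond lies in a wire $w$ of load $J_0$. By (1), this bond adds at least $11\Lambda J_0$ to $E$. For $k\ge4$, all couplings of $Y$ lie in $w$ or in wires that share a token with $w$, so its force is at most $5\Lambda J_0$. For $k=3$, the unit $Y$ is a cell of $w$ and has force at most $2J_0$. So if all changed units are broken, summing over them gives the second alternative.

Otherwise some unit $X$ has made a move. If nothing else has changed, the first alternative holds. If something else has changed, then by statement 1 it removes at most one further edge. Every wire has at least four cells. So the move of another token would remove at least two further edges, and so would the flips of two or more other bits, while a single flip removes at least one. Hence the move of $X$ removes exactly $k-1$ edges, and exactly one other bit is flipped. This bit shares a tour edge with $X$. Let $Y$ be its unit.

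If $k\ge4$, a single flip never is a move, so $Y$ is broken. With $w$ and $J_0$ as above, all couplings of $X$ and $Y$ lie in $w$ or in wires that share a token with $w$. Their forces sum to at most $10\Lambda J_0$.

If $k=3$, then $X$ is a cell $\{z_0\}$. The unit $Y$ is the next cell of the same wire, or the last cell of the wire that enters the same station. So $Y$ has two bits and is broken. By Observation 4(3), the forces of $X$ and $Y$ sum to at most $6J_0$.

In both cases, (1) gives $E(\tau')\ge E(\tau)+J_0$. ∎

### 5.4 The all-exp property in the plane

*Proof of Theorem 1.* Let $\varepsilon=2^{-C'\lceil n+k\rceil}$ for a sufficiently large integer constant $C'$. Round all coordinates to multiples of $\varepsilon^2$, which keeps the points distinct. Lemma 10 remains valid, also if the distances are rounded to multiples of $\varepsilon^2$. For large $C'$ it has two consequences:

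- Every standard tour is shorter than every other tour.
- If the values of $E$ on two standard tours differ by at least the bound in Lemma 8 or Lemma 12(2), then the tour with the smaller value is shorter.

Start $k$-opt at the coherent tour of the initial state. Suppose that the current tour is coherent and that its state is reachable by improving moves. An improving $k$-swap leads to a standard tour. By Lemma 11 or Lemma 12(2), it performs exactly one move of the network, and by Lemma 8 this move is improving.

Conversely, consider an improving move in the current state. It is a $k$-swap by Lemma 11, or by Lemmas 7(3) and 12(1). By Lemma 8, it shortens the tour.

So every execution of $k$-opt is a maximal improving sequence of the network, and it has at least $2^n$ iterations by Lemma 8. There are $O(kn)$ points, and scaling by $\varepsilon^{-2}$ gives integer coordinates with $O(n+k)$ bits. ∎

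## 6 Conclusion

For $k=2.5$ and every $k\ge3$, no pivot rule makes $k$-opt polynomial in the Euclidean plane. Thus all all-exp results of [5] hold for planar point sets.

We were not able to settle $k=2$ in the plane. In our instances for $k=2.5$, all steps except the token moves are already 2-swaps. However, splitting a token move into two 2-swaps passes through a tour that is not standard and is therefore too long. A proof for $k=2$ would need another way to pass information between different parts of the tour.

Our argument also concerns only the tours reachable from the initial tour. It does not show that finding a $k$-optimal tour in the plane is PLS-hard.
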